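\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{review}[theorem]{Review}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
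\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sel}{\mathfrak{Sel}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Tate-Shafarevich groups and the Sa\"{\i}di-Tamagawa conjecture]
{Tate-Shafarevich groups over the function field of a curve \\
and the Sa\"{\i}di-Tamagawa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be the function field of a curve over
a finitely generated field $k$ of characteristic zero.
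We study Tate-Shafarevich groups over $K$
with respect to the closed points of the curve.
If $k$ is not a number field,
we show that this group vanishes for every abelian variety over $K$,
which proves the conjecture of Sa\"{\i}di and Tamagawa for such $k$,
and that it is finite for every semi-abelian variety.
If $k$ is a number field, we construct a torus for which it is infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finitely generated field of characteristic zero,
and let $K$ be the function field of
a smooth projective geometrically connected curve $C$ over $k$.
The Sa\"{\i}di-Tamagawa conjecture predicts that
a cohomology class of an abelian variety $A$ over $K$
comes from a rational point
as soon as it does so at each closed point of $C$.
To state it, we extend $A$ to an abelian scheme
over a dense open subset $C_0$ of $C$,
and put $TA = \varprojlim A[N]$.
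For a closed point $c \in C_0$, the Kummer map embeds
the Mordell-Weil group $A_c(k(c))$ of the fiber in $H^1(k(c), TA)$.
The discrete Selmer group is
\[ \Sel(A) = \{ y \in H^1(\pi_1(C_0), TA) ~|~
   y(c) \in A_c(k(c)) ~\text{for all closed points}~ c \in C_0 \}. \]

\begin{conjecture}[Sa\"{\i}di-Tamagawa \cite{st}]\label{conj}
The Kummer map $A(K) \to \Sel(A)$ is bijective.
\end{conjecture}

Behind this conjecture is the question of the finiteness of
\[ \Sha(G) = \ker[ H^1(K, G) \to \prod_{c} H^1(K_c, G) ] \]
for a commutative algebraic group $G$ over $K$.
Here $c$ runs over the closed points of $C$,
and $K_c$ is the completion of $K$ at $c$.
We write $\Sha_{\omega}(G) \supset \Sha(G)$ for the group of classes
which vanish in $H^1(K_c, G)$ for all but finitely many $c$.

Sa\"{\i}di and Tamagawa \cite{st} showed that
$\Sha(A)[N]$ is finite for each $N$.
For isotrivial $A$, they proved Conjecture \ref{conj}
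and the finiteness of $\Sha(A)$.
Harari and Szamuely \cite{hs} proved that $\Sha(G)$ is finite
when $G$ is constant (that is, defined over $k$),
provided that $k$ is a number field or $C(k) \neq \emptyset$.
Rapinchuk and Roy \cite{roy} treated
constant groups of multiplicative type
over function fields of varieties under the analogous assumptions,
and \cite{globalff} deals with constant semi-abelian varieties
when $k$ is a global function field.
For an arbitrary torus, finiteness is known if one also imposes
local conditions at the divisors of a model of $K$ over $\Z$ \cite{rr}.
We consider arbitrary groups over $K$, with the closed points of $C$ alone.
It turns out that the answer depends on $k$.

\begin{theorem}\label{main}
Assume that $k$ is not a number field.
\begin{enumerate}
\item
For any abelian variety $A$ over $K$, we have $\Sha_{\omega}(A)=0$,
and Conjecture \ref{conj} holds for $A$.
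\item
For any connected commutative algebraic group $G$ over $K$,
the group $\Sha_{\omega}(G)$ is finite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
Assume that $k$ is a number field.
For any curve $C$ as above, there is a torus $T$ of dimension $7$ over $K$
such that $\Sha(T)$ is infinite.
\end{theorem}

Thus $\Sha(T)$ is finite for all tori over $K$
if and only if $k$ is not a number field.
In higher dimension there is no exception.

\begin{corollary}\label{higher}
Let $Z$ be a normal variety of dimension at least two
over any finitely generated field $k$ of characteristic zero,
and let $G$ be a connected commutative algebraic group over $k(Z)$.
The classes in $H^1(k(Z), G)$ which vanish over the completions
at all but finitely many points of codimension one of $Z$
form a finite group.
This group is trivial if $G$ is an abelian variety.
\end{corollary}

\begin{remark}
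By Theorem \ref{main} (1) and Hensel's lemma,
a family of curves of genus one over $C$ has a rational section
if almost all of its closed fibers have a point over their residue fields,
provided $k$ is not a number field.
Over a number field this is a question raised in \cite{ghms}.
We do not settle that question, nor Conjecture \ref{conj} over a number field.
We do not treat positive characteristic either.
\end{remark}

In \S \ref{sect:ab}, we show that the Mordell-Weil group
over a variety of dimension at least two over a number field
does not change on restriction to suitable hyperplane sections
(Theorem \ref{lefschetz}).
In \S \ref{sect:res}, we study the ramification of a torsor under a torus.
Theorem \ref{counter} is proved in \S \ref{sect:nf},
and the remaining results in \S \ref{sect:main}.

\subsection{Conventions}
For an abelian group $M$, we write $M[N]$ and $M/N$
for the kernel and cokernel of the multiplication by $N$,
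$M_{\Tor}$ for the torsion subgroup, and $M_{\Q} = M \otimes \Q$.
Cohomology is \'etale (or Galois) cohomology,
except that for a complex variety with coefficients in a local system
it is singular cohomology.
A variety is an integral quasi-projective scheme over a field.
We use freely that an infinite finitely generated field is Hilbertian \cite{fj},
and that the group of points of an abelian variety
over a finitely generated field is finitely generated \cite{conrad}.
If $\cA$ is an abelian scheme over a smooth variety $S$,
every rational section extends to $S$ (\cite{blr} \S 8.4, Corollary 6),
so that $\cA(S)$ is the group of points of the generic fiber.

\section{Sections of an abelian scheme}\label{sect:ab}

\subsection{Cohomology class of a section}
In this subsection, $S$ is a smooth variety over $\C$
and $\cA$ is an abelian scheme over $S$.
Let $\Lambda$ be the local system formed by
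the groups $H_1(\cA_s(\C), \Z)$.
The exponential sequence $0 \to \Lambda \to \Lie \cA \to \cA \to 0$
of analytic sheaves gives a homomorphism
\[ \delta_S : \cA(S) \to H^1(S, \Lambda). \]
The reduction of $\delta_S(s)$ modulo $N$ is the Kummer class of $s$
in $H^1(S, \cA[N]) = H^1(S, \Lambda/N)$.
The pull-backs of $\cA$ and $\Lambda$ to a variety over $S$
are denoted by the same letters.

\begin{review}\label{rev1}
We shall use the following results.
\begin{enumerate}
\item (Lang-N\'eron, see \cite{conrad}.)
There are an abelian variety $B_S$ over $\C$
and a homomorphism $\tau_S: B_S \times S \to \cA$,
universal among homomorphisms from constant abelian schemes.
The map $B_S(\C) \to \cA(S)$ has finite kernel
and finitely generated cokernel.
\item (Deligne \cite{deligne}.)
For a smooth variety $Y$ over $\C$,
the mixed Hodge structure $H^2(Y, \Q(1))$ has weights $\geq 0$.
Its part $W_0$ of weight zero is the image of $H^2(\bar{Y}, \Q(1))$
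for any smooth projective compactification $\bar{Y}$,
and is polarizable.
Morphisms of mixed Hodge structures are strict for the weight filtration,
and polarizable rational Hodge structures are semi-simple.
\item
We call a rational element of type $(0,0)$ in $W_0$ a Hodge class.
By (2) and the Lefschetz theorem on $(1,1)$-classes for $\bar{Y}$,
the Hodge classes in $H^2(Y, \Q(1))$
are exactly the elements of $c_1(\Pic(Y))_{\Q}$.
\end{enumerate}
\end{review}

\begin{lemma}\label{trace}
Let $f: S' \to S$ be a morphism of smooth varieties over $\C$
such that $\pi_1(S'(\C)) \to \pi_1(S(\C))$ is surjective.
Then the kernel of $\delta_{S'}$ is contained in $f^* \cA(S)$.
\end{lemma}

\begin{proof}
Let $D \subset \cA(S)$ and $D' \subset \cA(S')$ be
the images of $B_S(\C)$ and $B_{S'}(\C)$.
An element of $\ker(\delta_{S'})$ has trivial Kummer classes,
so it is divisible in $\cA(S')$ by every integer.
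It belongs to $D'$ because $\cA(S')/D'$ is finitely generated.

By the universal property, $f^*\tau_S = \tau_{S'} \circ \varphi$
for a homomorphism $\varphi: B_S \to B_{S'}$.
It remains to see that $\varphi$ is surjective.
The assumption on $f$ shows that
$f^*: \cA(S)_{\Tor} \to \cA(S')_{\Tor}$ is bijective.
By Review \ref{rev1} (1), the groups $D_{\Tor}$ and $D'_{\Tor}$ are
divisible subgroups of finite index in the source and the target.
Hence $f^* D_{\Tor} = D'_{\Tor}$.
It follows that finitely many translates of $\varphi(B_S)$
contain all torsion points of $B_{S'}$.
These points are Zariski dense, so $\varphi$ is surjective.
\end{proof}

\begin{proposition}\label{hodge}
Let $f: S' \to S$ be a morphism of smooth varieties over $\C$.
In $H^1(S', \Lambda_{\Q})$, we have
\[ f^* H^1(S, \Lambda_{\Q}) \cap \delta_{S'}(\cA(S'))_{\Q}
   = f^* \delta_S(\cA(S))_{\Q}. \]
\end{proposition}

\begin{proof}
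Let $q: Y \to S$ be the dual abelian scheme of $\cA$,
so that $R^1q_* \Q(1) = \Lambda_{\Q}$.
The multiplication $[2]$ on $Y$ acts on $R^jq_* \Q(1)$ by $2^j$.
Hence the Leray spectral sequence degenerates and gives an isomorphism
\begin{equation}\label{eigen}
 E(S) := \ker [\, [2]^* - 2 : H^2(Y, \Q(1)) \to H^2(Y, \Q(1)) \,]
 \cong H^1(S, \Lambda_{\Q}),
\end{equation}
which is compatible with pull-backs in $S$.
The left hand side is a mixed Hodge substructure of $H^2(Y, \Q(1))$.

We claim that \eqref{eigen} identifies
the Hodge classes in $E(S)$ with $\delta_S(\cA(S))_{\Q}$.
For $s \in \cA(S)$, let $L_s$ be the line bundle on $Y$
obtained from the Poincar\'e bundle by pulling back along $s$.
We have $[2]^* L_s \cong L_s^{\otimes 2}$,
so $c_1(L_s)$ is a Hodge class in $E(S)$.
It corresponds to $\delta_S(s)$, up to a sign independent of $s$.
Indeed, by functoriality it is enough to check this
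for the tautological section over the base $\cA$.
Both classes in $H^1(\cA, \Lambda_{\Q})$ then vanish on the zero section,
so by the Leray spectral sequence for $\cA \to S$
they are determined by their restrictions to one fiber.
There, both are the identity of $\Lambda_{\Q}$ up to sign
(see \cite{bl} Lemma 14.1.9 for the Poincar\'e bundle).

Conversely, by Review \ref{rev1} (3),
a Hodge class in $E(S)$ is a rational multiple of $c_1(L)$
for a line bundle $L$ on $Y$ with $c_1(L) \in E(S)$.
Since $[2]^*$ acts by $4$ on $H^2$ of a fiber,
and since the integral cohomology of a fiber is torsion-free,
$L$ is algebraically equivalent to zero on each fiber.
Thus $L \cong L_s \otimes q^*M$ with $s \in \cA(S)$ and $M \in \Pic(S)$.
The rational class $c_1(q^*M)$ lies in $E(S)$ and is fixed by $[2]^*$,
hence is zero.
This proves the claim, and it holds for $S'$ as well.

Now let $x \in E(S')$ be a Hodge class in the image of $f^*: E(S) \to E(S')$.
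By strictness, $x$ lies in the image of $W_0E(S)$.
By semi-simplicity, $x$ is the image of a Hodge class in $E(S)$.
This gives one inclusion, and the other is clear.
\end{proof}

\subsection{Hyperplane sections}
In this subsection, $k_0 \subset \C$ is a number field,
and $U \subset \A^n_{k_0}$ is a smooth geometrically connected
closed subvariety of dimension at least two.

\begin{review}\label{rev2}
We need two more results.
\begin{enumerate}
\item (\cite{gm} Part II, \S 5.1.)
There is a dense Zariski open set of hyperplanes in $\A^n_{\C}$
whose intersection $H$ with $U_{\C}$ is a smooth connected divisor
such that $\pi_1(H(\C)) \to \pi_1(U(\C))$ is surjective.
We call such hyperplanes good.
\item (\cite{serre} \S 10.6.)
Let $W$ be a dense open subset of $\A^1_{k_0}$,
and let $\rho: \pi_1(W) \to GL_m(\Q_{\ell})$ be a continuous representation.
For all $h \in W(k_0)$ outside a thin set,
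the restriction of $\rho$ to the decomposition group at $h$
has the same image as $\rho$.
(The Frattini subgroup of the image of $\rho$ is open,
and one applies Hilbert's irreducibility theorem to the finite quotient.)
\end{enumerate}
\end{review}

\begin{definition}
A linear form $t$ on $\A^n_{k_0}$ is called admissible
if the hyperplane $\{ t = h \}$ is good for some $h \in \C$,
and hence for all but finitely many $h$.
For $h \in k_0$, we put $H_h = U \cap \{ t = h \}$.
\end{definition}

The admissible forms are Zariski dense among all linear forms.
Recall also that the complement of a thin subset of $k_0$ is infinite.

\begin{theorem}\label{lefschetz}
Let $\cA$ be an abelian scheme over $U$, and let $t$ be an admissible form.
For all $h \in k_0$ outside a thin set,
$H_h$ is smooth and geometrically connected, and the following hold.
\begin{enumerate}
\item
The map $H^1(U, \cA[N]) \to H^1(k_0(H_h), \cA[N])$ is injective for all $N \geq 1$.
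\item
The restriction $\cA(U) \to \cA(H_h)$ is bijective.
\end{enumerate}
\end{theorem}

\begin{remark}
Graber and Starr \cite{gs} proved the bijectivity of the restriction of sections
to certain very general curves over an uncountable field.
The injectivity in (2) is of the same kind as N\'eron's specialization theorem;
see also \cite{kl}.
For the surjectivity, we combine Review \ref{rev2} (2) with Hodge theory.
This idea comes from the work of Terasoma \cite{terasoma}
and Andr\'e \cite{andre} on the specialization of N\'eron-Severi groups
(see also \cite{mp}).
\end{remark}

\begin{proof}
Fix a prime $\ell$, and let $V_{\ell}$ be the lisse $\Q_{\ell}$-sheaf on $U$
given by the Tate module of $\cA$.
We choose a dense open $W \subset \A^1_{k_0}$ such that
the hyperplane $\{t=h\}$ is good for every $h \in W(k_0)$,
and such that $U_W = t^{-1}(W)$ is the complement of
a relative normal crossing divisor in a smooth projective scheme over $W$.
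The latter is possible by resolution of singularities for the generic fiber.
Then $U_W(\C) \to W(\C)$ is a locally trivial fibration.
Moreover $R^1t_*V_{\ell}$ is lisse on $W$, commutes with base change
(\cite{sga} Th.\ finitude, Appendice),
and corresponds on $W(\C)$ to $R^1t_*\Lambda \otimes \Q_{\ell}$.
We apply Review \ref{rev2} (2) to this sheaf,
take $h \in W(k_0)$ outside the resulting thin set, and write $H=H_h$.

The map $\pi_1(H) \to \pi_1(U)$ of \'etale fundamental groups is surjective,
because this is so geometrically and $H$ is geometrically connected over $k_0$.
The absolute Galois group of $k_0(H)$ surjects onto $\pi_1(H)$, as $H$ is normal.
This proves (1).
Put $P = \cA(U)$ and $P' = \cA(H)$.
By the same surjectivity and the Kummer sequence,
\begin{equation}\label{saturated}
 P[N] \to P'[N] ~\text{is bijective and}~ P/N \to P'/N ~\text{is injective}
\end{equation}
for all $N \geq 1$.
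Both $P$ and $P'$ are finitely generated.
Hence $P \to P'$ is injective,
and its cokernel is torsion-free by \eqref{saturated} and the snake lemma.
To prove (2), it is now enough to show that this cokernel is torsion.

Let $s \in P'$.
The $\ell$-adic Kummer class of $s$ in $H^1(H_{\bar{k}_0}, V_{\ell})$
is fixed by $\Gal(\bar{k}_0/k_0)$.
By the choice of $h$, it is fixed by $\pi_1(W)$.
Therefore $\delta_{H_{\C}}(s) \in H^1(H_{\C}, \Lambda_{\Q})$
is fixed by the monodromy action of $\pi_1(W(\C))$.
Since $W(\C)$ has the homotopy type of a graph,
we have $H^2(W_{\C}, t_*\Lambda_{\Q})=0$.
The Leray spectral sequence for $t$ then shows that
$\delta_{H_{\C}}(s)$ is the restriction of a class in $H^1((U_W)_{\C}, \Lambda_{\Q})$.
By Proposition \ref{hodge}, there are an integer $m \geq 1$ and
$s_1 \in \cA((U_W)_{\C}) = \cA(U_{\C})$ such that
\[ \delta_{H_{\C}}(ms - s_1|_H) = 0 \quad \text{in}~ H^1(H_{\C}, \Lambda). \]
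Applying Lemma \ref{trace} to $H_{\C} \to U_{\C}$,
we get $s_2 \in \cA(U_{\C})$ with $s_2|_H = ms$.

The section $s_2$ and this equality are defined over
a finitely generated $k_0$-subalgebra of $\C$.
Reducing modulo a maximal ideal,
we obtain a finite extension $k_1/k_0$ and $s_3 \in \cA(U_{k_1})$ with $s_3|_H = ms$.
The trace of $s_3$ from $k_1$ to $k_0$ is an element of $P$
whose restriction is $[k_1 : k_0]ms$.
This proves (2).
\end{proof}

\section{Residues of a torsor under a torus}\label{sect:res}
In this section, $k$ may be a number field.
We fix an exact sequence
\[ 1 \to T \to G \to A \to 1 \]
over $K$, where $T$ is a torus and $A$ is an abelian variety.
Let $L/K$ be a finite Galois extension which splits $T$.
We write $\Gamma = \Gal(L/K)$, and $X$ for the cocharacter group of $T$.

\subsection{Definition and finiteness}
By spreading out, we choose the following data once and for all.
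\begin{itemize}
\item
An integral affine scheme $\cB$, smooth over $\Z$, with function field $k$.
\item
An integral affine scheme $\cU$, smooth over $\cB$,
whose generic fiber is a dense open subset of $C$.
\item
An extension $1 \to \cT \to \cG \to \cA \to 1$
of an abelian scheme by a torus over $\cU$,
whose generic fiber is the given sequence.
\item
A finite \'etale Galois covering $\cU' \to \cU$
with function field $L$, which splits $\cT$.
\end{itemize}
For a morphism $\Spec R \to \cU$, we define $R'$ by
$\Spec R' = \Spec R \times_{\cU} \cU'$.
If $R$ is local, then $\Pic(R')=0$, and hence
\begin{equation}\label{h90}
 H^1(R, \cT) = H^1(\Gamma, X \otimes R'^*).
\end{equation}

A prime divisor $D$ of $\cU$ is called horizontal if it dominates $\cB$.
Its generic point is then a closed point of $C$.
Otherwise $D$ is called vertical,
and its generic point lies over a point of codimension one of $\cB$, by flatness.
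For each $D$ we choose a prime divisor $D'$ of $\cU'$ above it,
and write $\Gamma_D \subset \Gamma$ for the stabilizer of $D'$.
By \eqref{h90} and Shapiro's lemma,
the divisor map $L^* \to \Div(\cU')$ induces a homomorphism
\[ r = (r_D)_D : H^1(K, T) \to H^1(\Gamma, X \otimes \Div(\cU'))
   = \bigoplus_D H^1(\Gamma_D, X). \]
We call $r_D$ the residue at $D$.
The next lemma is known (cf.\ \cite{rr}); we include the short proof.

\begin{lemma}\label{unram}
The kernel of $r$ is finite.
\end{lemma}

\begin{proof}
As $\cU'$ is regular and of finite type over $\Z$,
the groups $\mathcal{O}(\cU')^*$ and $\Pic(\cU')$ are finitely generated
(see \cite{kahn}).
Let $I \subset \Div(\cU')$ be the group of principal divisors.
The map $r$ is the composition
\[ H^1(\Gamma, X \otimes L^*) \to H^1(\Gamma, X \otimes I)
   \to H^1(\Gamma, X \otimes \Div(\cU')). \]
The kernels of these two maps are quotients of
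$H^1(\Gamma, X \otimes \mathcal{O}(\cU')^*)$
and $(X \otimes \Pic(\cU'))^{\Gamma}$ respectively.
They are finitely generated and killed by $|\Gamma|$, hence finite.
\end{proof}

\subsection{Restriction to closed points}
We detect the residue at $D$ on horizontal divisors
which meet $D$ transversally.
This is a standard device (cf.\ \cite{st, hs}).
For a regular point $z$ of $D$, we choose a point $z' \in D'$ above $z$
and write $\Gamma_z$ for its stabilizer.
Since $D'$ is the only prime divisor above $D$ through $z'$,
we have $\Gamma_z \subset \Gamma_D$.

\begin{lemma}\label{transversal}
Let $x \in H^1(K, T)$ be a class whose image in $H^1(K, G)$
belongs to $\Sha_{\omega}(G)$, and let $D$ be a prime divisor of $\cU$.
Consider the regular points $z$ of codimension one of $D$
which lie over a point of codimension one of $\cB$.
For all but finitely many of them,
the restriction of $r_D(x)$ to $H^1(\Gamma_z, X)$ is zero.
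\end{lemma}

\begin{proof}
We represent $x$ by a cocycle $\xi$ with values in $X \otimes L^*$.
It involves finitely many functions on $\cU'$.
We discard the finitely many $z$ which lie on the image of
a component of their divisors not above $D$.
For any remaining $z$, the local ring $R$ of $\cU$ at $z$
is regular of dimension two.
It has a regular system of parameters $(\pi, f)$ such that $\pi$ defines $D$,
and $\xi$ takes values in $X \otimes R'[1/\pi]^*$.

The prime ideals $(f + \pi^j)$ of $R$ for $j \geq 1$ are distinct.
Only finitely many of them contain a uniformizer
of the local ring of $\cB$ at the image of $z$,
and the others are closed points of $C$.
We can therefore choose one of them, say $\fq$,
which is a closed point $c$ such that $x$ vanishes in $H^1(K_c, G)$.
The ring $O = R/\fq$ is a discrete valuation ring
with uniformizer $\pi$ and fraction field $k(c)$.

Let $\hat{O}_c$ be the valuation ring of $K_c$,
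and let $\partial$ denote the connecting map for $1 \to \cT \to \cG \to \cA \to 1$.
In $H^1(K_c, T)$ we have $x = \partial a$
for some $a \in A(K_c) = \cA(\hat{O}_c)$.
Both $\xi$ and $\partial a$ define classes in $H^1(\hat{O}_c, \cT)$.
This group injects into $H^1(K_c, T)$ by \eqref{h90}.
Indeed, the group $(L \otimes_K K_c)^*$ is the direct sum, as a $\Gamma$-module,
of the units and a permutation module,
since a uniformizer of $K_c$ is a uniformizer in each factor.
Thus the two classes agree over $\hat{O}_c$, and their reductions satisfy
\[ \bar{\xi} = \partial \bar{a} \quad \text{in}~ H^1(k(c), \cT). \]
By properness, $\bar{a} \in \cA(k(c)) = \cA(O)$.
Hence $\bar{\xi}$ comes from $H^1(O, \cT) = H^1(\Gamma, X \otimes O'^*)$.

The valuations give a commutative diagram of $\Gamma$-modules
\[
\begin{matrix}
R'[1/\pi]^* & \longrightarrow & \Z[\Gamma/\Gamma_D] \\
\downarrow & & \downarrow \\
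O'[1/\pi]^* & \longrightarrow & \Z[\Gamma/\Gamma_z],
\end{matrix}
\]
in which the right vertical map sends a divisor
to the sum of the points above $z$ lying on it.
After tensoring with $X$ and taking $H^1(\Gamma, -)$,
this map becomes the restriction $H^1(\Gamma_D, X) \to H^1(\Gamma_z, X)$.
The upper row sends $\xi$ to $r_D(x)$.
The lower row kills $O'^*$, hence also the class of $\bar{\xi}$.
The lemma follows.
\end{proof}

\section{Number field}\label{sect:nf}
In this section, we assume that $k$ is a number field.

\subsection{An infinite Tate-Shafarevich group}

\begin{lemma}\label{knot}
Let $E/F$ be a Galois extension of number fields
whose group is an elementary abelian $p$-group.
Then $a^{p^2} \in N^E_F E^*$ for all $a \in F^*$.
Moreover, the elements $a \in F^*$ with $a^p \in N^E_F E^*$
form a subgroup of finite index.
\end{lemma}

\begin{proof}
By local class field theory, $a^p$ is a local norm at every place of $F$.
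By Tate's theorem (\cite{tate} \S 11.4),
the group of such local norms modulo $N^E_F E^*$ is dual to a subgroup of
\[ H^3(\Gal(E/F), \Z) = \Hom(\textstyle{\bigwedge^2} \Gal(E/F), \Q/\Z). \]
This group is finite and killed by $p$, which gives both assertions.
\end{proof}

\begin{proposition}\label{infinite}
Let $p$ be a prime, and let $L/K$ be a Galois extension with group $(\Z/p\Z)^3$
such that $k$ is algebraically closed in $L$.
Let $T$ be the kernel of the norm map $\Res^L_K \G_m \to \G_m$.
Then $\Sha(T)$ is infinite.
\end{proposition}

\begin{proof}
We have $H^1(K, T) = K^*/N^L_K L^*$,
and $H^1(K_c, T) = K_c^*/N^{L_w}_{K_c} L_w^*$ for any place $w$ of $L$ above $c$.
We study the classes of $a^{p^2}$ for $a \in k^*$.

Let $F$ and $E$ be the algebraic closures of $k$ in $K_c$ and $L_w$.
They are number fields, isomorphic to the residue fields,
and Lemma \ref{knot} applies to $E/F$.
If $L/K$ is unramified at $c$,
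the norm from $L_w$ to $K_c$ restricts to $N^E_F$ on $E^*$.
Hence $a^{p^2}$ is a norm from $L_w$ for all $a \in k^*$.
If $L/K$ is ramified at $c$, the inertia group is cyclic, hence of order $p$,
and the norm of $e \in E^*$ is $N^E_F(e)^p$.
Hence $a^{p^2}$ is a norm from $L_w$ as soon as $a^p \in N^E_F E^*$.
There are only finitely many ramified points.
We conclude that there is a subgroup $B \subset k^*$ of finite index
such that the class of $a^{p^2}$ lies in $\Sha(T)$ for all $a \in B$.

It remains to see that these classes are infinite in number.
The extension $L/K$ spreads out to a finite \'etale covering $\cU' \to \cU$
of smooth curves over a dense open subscheme $\cB$
of the spectrum of the ring of integers of $k$.
The generic fiber of $\cU'$ is geometrically connected.
After shrinking $\cB$, all of its fibers are geometrically integral.
For a closed point $\fp$ of $\cB$,
the fiber of $\cU$ at $\fp$ defines a discrete valuation $v_{\fp}: K^* \to \Z$
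which extends $\ord_{\fp}$ and is inert in $L$.
Thus $v_{\fp}(N^L_K L^*) \subset p^3 \Z$, and we get a homomorphism
\[ (v_{\fp})_{\fp} : K^*/N^L_K L^* \to \bigoplus_{\fp} \Z/p^3\Z. \]
It sends $a^{p^2}$ to $(p^2 \ord_{\fp}(a))_{\fp}$.
By the finiteness of the class group,
the image of $k^*$ under $a \mapsto (p^2 \ord_{\fp}(a))_{\fp}$ is infinite.
So is the image of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We take distinct closed points $c_1, c_2, c_3$ of $C$
and functions $f_1, f_2, f_3 \in K^*$ with $\ord_{c_i}(f_j) = \delta_{ij}$.
These functions are independent modulo squares in $\bar{k}(C)^*$.
Proposition \ref{infinite} applies to
$L = K(\sqrt{f_1}, \sqrt{f_2}, \sqrt{f_3})$ with $p=2$.
\end{proof}

\begin{example}
Let $K = \Q(t)$ and $L = K(\sqrt{2t}, \sqrt{1-t}, \sqrt{2-t})$.
The ramified points are $t = 0, 1, 2, \infty$.
In the completions at these points, the functions
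$1-t$, $2-t$, $2t$ and $(1-t)/(2-t)$ respectively are squares,
so the local degrees divide $4$.
Hence we can take $B = \Q^*$.
The three radicands are independent modulo squares in $\F_{\ell}(t)^*$
for each odd prime $\ell$.
Therefore the equation $N^L_K(x) = \ell^4$ is solvable over every $K_c$
but not over $K$,
and the classes of $\ell^4$ are linearly independent over $\F_2$ in $\Sha(T)$.
\end{example}

\subsection{Cyclic Sylow subgroups}
The non-cyclic group in Proposition \ref{infinite} cannot be avoided.

\begin{proposition}
Let $T$ be a torus over $K$ split by a finite Galois extension
whose Galois group has only cyclic Sylow subgroups.
Then $\Sha(T)$ is finite.
\end{proposition}

\begin{proof}
We use \S \ref{sect:res} with $G=T$. Let $x \in \Sha(T)$.
If $D$ is horizontal, $r_D$ factors through $H^1(K_c, T)$
for the corresponding closed point $c$, so $r_D(x)=0$.
If $D$ is vertical, it is a smooth curve over a finite field.
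By Chebotarev's theorem, each cyclic subgroup of $\Gamma_D$ is conjugate in $\Gamma_D$ to
$\Gamma_z$ for infinitely many closed points $z$ of $D$.
By Lemma \ref{transversal}, $r_D(x)$ vanishes on the Sylow subgroups of $\Gamma_D$,
hence is zero.
We conclude by Lemma \ref{unram}.
\end{proof}

\section{Transcendental base field}\label{sect:main}

\subsection{A choice of closed points}
When $k$ is not a number field,
a closed point of $C$ is a variety of positive dimension over $\Q$.
We use this in two ways.

\begin{lemma}\label{points}
Assume that $k$ is not a number field.
Let $A$ be an abelian variety over $K$,
let $N \geq 1$, and let $y \in H^1(K, A[N])$.
There are infinitely many closed points $c$ of $C$,
at which $A$ has good reduction and $y$ is unramified,
with the following properties.
\begin{enumerate}
\item
The specialization map $A(K) \to A_c(k(c))$ is bijective.
\item
If $y(c) \in H^1(k(c), A_c[N])$ lies in the image of $A_c(k(c))/N$,
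then $y$ lies in the image of $A(K)/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0$ be the algebraic closure of $\Q$ in $K$. It is contained in $k$.
We choose a smooth affine variety $U \subset \A^n_{k_0}$ with function field $K$.
It is geometrically connected and of dimension at least two.
Shrinking $U$ (and changing the embedding), we may assume that
$A$ extends to an abelian scheme $\cA$ over $U$,
that $y \in H^1(U, \cA[N])$,
and that $U$ maps to a variety with function field $k$,
the generic fiber being a dense open subset $C_1$ of $C$.

The coordinates of $\A^n$ generate $K$ over $k_0$.
Hence the linear forms whose restrictions to $U$ lie in $k$ form a proper subspace,
and there is an admissible form $t$ outside it.
It defines a finite morphism $C \to \PP^1_k$.
For all but finitely many $h \in k_0$,
there is thus a closed point $c \in C_1$ with $t(c)=h$.
This is a point of codimension one of $U$ lying on $H_h$.
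If $h$ is as in Theorem \ref{lefschetz},
then $c$ is the generic point of $H_h$, and $k(c)=k_0(H_h)$.
In this way we obtain infinitely many points $c$.

Property (1) is Theorem \ref{lefschetz} (2).
Under the assumption of (2), it follows from (1) that
there is $s \in \cA(U)$ whose Kummer class has the same restriction to $k(c)$ as $y$.
The two classes are then equal by Theorem \ref{lefschetz} (1).
\end{proof}

\begin{lemma}\label{inert}
Assume that $k$ is not a number field.
In the situation of \S \ref{sect:res},
each prime divisor $D$ of $\cU$ has infinitely many regular points $z$
of codimension one which lie over a point of codimension one of $\cB$
and satisfy $\Gamma_z = \Gamma_D$.
\end{lemma}

\begin{proof}
We first write the function field $\kappa(D)$ as a finite separable extension of $k_1(u)$,
where $k_1$ is an infinite finitely generated field and $u$ is transcendental over $k_1$.
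If $D$ is horizontal, this is possible because $\kappa(D)$ is a finite extension of $k$.
If $D$ is vertical, lying over $b \in \cB$,
we take $k_1 = \kappa(b)$.
This field is infinite since $\dim \cB \geq 2$,
and $\kappa(D)$ is the function field of a smooth curve over it.

We apply Hilbert's irreducibility theorem to $\kappa(D')/k_1(u)$.
It gives infinitely many discrete valuations of $\kappa(D)$,
trivial on $k_1$, which are inert in $\kappa(D')$.
They are points of codimension one of a scheme of finite type over $\Z$ birational to $D$.
Hence all but finitely many of them are regular points $z$ of codimension one of $D$,
and for these we have $\Gamma_z = \Gamma_D$.
If $D$ is vertical, each such $z$ lies over $b$.
If $D$ is horizontal, $D \to \cB$ is \'etale on a dense open subset of $D$,
so all but finitely many $z$ lie over points of codimension one.
\end{proof}

\subsection{Main result}
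We can now prove Theorem \ref{main}, which we restate in three parts.

\begin{theorem}\label{main2}
Let $k$ be a finitely generated field of characteristic zero which is not a number field,
and let $K=k(C)$.
\begin{enumerate}
\item
We have $\Sha_{\omega}(A)=0$ for any abelian variety $A$ over $K$.
\item
We have $A(K) = \Sel(A)$ for any abelian variety $A$ over $K$.
\item
The group $\Sha_{\omega}(G)$ is finite for
any connected commutative algebraic group $G$ over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)
Let $x \in \Sha_{\omega}(A)$.
It is the image of some $y \in H^1(K, A[N])$.
Among the points given by Lemma \ref{points},
we choose $c$ such that $x$ vanishes in $H^1(K_c, A)$.
Over $K_c$, the class $y$ is the Kummer class of a point $a \in A(K_c)$.
This point extends to the valuation ring $\hat{O}_c$,
and $H^1(\hat{O}_c, A[N])$ injects into $H^1(K_c, A[N])$.
Hence $y(c)$ is the Kummer class of the reduction of $a$.
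By Lemma \ref{points} (2), $y$ comes from $A(K)/N$, so that $x=0$.

(2)
Let $y \in \Sel(A)$, and let $y_N$ be its image in $H^1(K, A[N])$.
By Hensel's lemma, $y_N$ is a Kummer class over $K_c$ for each closed point $c \in C_0$.
By (1), $y_N$ comes from $A(K)/N$ for every $N$.
Thus $y$ belongs to the profinite completion $A(K)^{\wedge} = \varprojlim A(K)/N$.
We take $c \in C_0$ as in Lemma \ref{points} (1).
The specialization at $c$ is an isomorphism
$A(K)^{\wedge} \cong A_c(k(c))^{\wedge}$ which carries $A(K)$ onto $A_c(k(c))$.
Since $y(c) \in A_c(k(c))$, we get $y \in A(K)$.

(3)
The unipotent radical of $G$ is a vector group,
so dividing by it does not change $H^1$ over $K$ or $K_c$.
We may therefore assume that $G$ is an extension of
an abelian variety $A$ by a torus $T$.
By (1), each element of $\Sha_{\omega}(G)$ is the image of some $x \in H^1(K, T)$.
By Lemmas \ref{transversal} and \ref{inert},
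we have $r_D(x)=0$ for every prime divisor $D$ of $\cU$.
Hence $\Sha_{\omega}(G)$ is contained in the image of $\ker(r)$,
which is finite by Lemma \ref{unram}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
We choose a subfield $k'$ of $k(Z)$ which contains $k$,
is algebraically closed in $k(Z)$,
and has transcendence degree $\dim Z - 1$ over $k$.
Then $k'$ is finitely generated and is not a number field,
and $k(Z) = k'(C)$ for a smooth projective geometrically connected curve $C$ over $k'$.
All but finitely many closed points of $C$ are points of codimension one of $Z$.
The group in question is thus contained in
the group $\Sha_{\omega}(G)$ formed with respect to $C$,
and Theorem \ref{main2} applies.
\end{proof}

\end{document}
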